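# Interaction-Independent Limits on Pseudoscalar Emission From Heavy Mesons in the Relativistic Chiral Quark Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pion couplings of excited heavy mesons are bounded in the relativistic chiral quark model without choosing the interquark interaction. In the Dirac formulation, vector current conservation gives an upper limit on the S-wave coupling for any local central potential and any pion mass. This limit is optimal at threshold and for massless pions. In the light-front formulation, the Adler-Weisberger sum rule splits into one closed-form sum rule for each spin, valid at any heavy quark mass. The squared couplings of spins 2, 3 and 4 then have the optimal ceilings 0.100, 0.032 and 0.015, in units of $(g_A^q)^2$. In the heavy quark limit, the ground state coupling alone fixes the total S-wave strength within a factor 4/3. The measured tensor meson widths reach 70–85% of their ceiling for $g_A^q=1$.

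## I. Introduction

The pion couplings of excited heavy mesons determine their widths. They also enter $B_{\ell4}$ decays and the chiral extrapolation of lattice results. It is therefore useful to know which quark model predictions for them follow from the model itself, and which depend on the potential.

Goity and Roberts [1] computed these couplings in the chiral quark model [2], with Dirac wave functions in a linear scalar plus Coulomb potential. Later calculations used other potentials [3–5], or light-front and related wave functions [6,7]. Each gives numbers for one choice of dynamics.

The standard constraint that is free of this choice is the Adler-Weisberger (AW) sum rule [8], applied to heavy mesons by Chow and Pirjol [9] and to the Dirac model in Ref. [3]. It limits only the sum of all squared couplings. It does not distinguish partial waves, and it gives no lower limit for any of them. In this work we obtain limits for the individual partial waves.

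In the heavy quark limit a doublet is labeled by the Dirac quantum number $\kappa$ of the light quark, with $k=|\kappa|=j+\frac12$. The doublets $(0^-,1^-)$, $(0^+,1^+)$ and $(1^+,2^+)$ have $\kappa=-1,\,1$ and $-2$. We normalize the amplitude $\mathcal A$ for decay to the ground doublet so that the width, summed over charges and daughter spins, is

$$\Gamma=\frac{3\,(g_A^q)^2}{8\pi F_\pi^2\,k}\;E_\pi^2\,p_\pi\,|\mathcal A|^2,\qquad F_\pi=93\ {\rm MeV}. \tag{1}$$

All couplings are in units of the quark axial coupling $g_A^q$ unless stated otherwise. Those of Ref. [1] are, up to signs,

$$\alpha_{(0^+,1^+)\to(0^-,1^-)}=\mathcal A\equiv h,\qquad 
\alpha_{(1^+,2^+)\to(0^-,1^-)}=\sqrt{\tfrac32}\,\frac{\Lambda_\chi E_\pi}{p_\pi^2}\,\mathcal A . \tag{2}$$

The couplings within the $(0^-,1^-)$ and $(0^+,1^+)$ doublets are called $g$ and $\tilde g$. For massless pions the AW sum rule reads $g^2+\sum|\mathcal A|^2=1$, so that each amplitude obeys

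$$|\mathcal A|^2\le 1-g^2 . \tag{3}$$

Section II improves on Eq. (3) in the Dirac formulation of Ref. [1], and Section III does so on the light front. The main results are Eqs. (12), (26), (27) and (29).

## II. The chiral quark model

We take the light quark Hamiltonian to be

$$H=\vec\alpha\cdot\vec p+\gamma^0M(r)+V(r)+i\gamma^0\vec\alpha\cdot\hat r\,U(r), \tag{4}$$

where $M$ includes the quark mass. The scalar, vector and tensor potentials are arbitrary, and Refs. [1,3–5] have $U=0$. The eigenstates are $\psi=r^{-1}(F\,\Omega_\kappa,\ iG\,\Omega_{-\kappa})$, with $F$ and $G$ real and $\int dr\,(F^2+G^2)=1$.

Let $\ell$ and $\tilde\ell$ be the orbital momenta of $\Omega_\kappa$ and $\Omega_{-\kappa}$, and let $c=\cos\theta$. For $j_z=\frac12$ we use

$$\Omega_\kappa=\frac1{\sqrt{4\pi k}}\begin{pmatrix}k\,P_\ell(c)\\ {\rm sgn}\kappa\;\sin\theta\,e^{i\phi}P'_\ell(c)\end{pmatrix},\qquad \vec\sigma\cdot\hat r\;\Omega_\kappa=\Omega_{-\kappa}. \tag{5}$$

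The index 1 denotes the ground state, or any level with $\kappa=-1$, and 2 denotes the excited state. With $\epsilon_i=\int dr\,G_i^2$, the expectation value of $\Sigma_z$ gives

$$g=1-\tfrac43\epsilon_1,\qquad \tilde g=\tfrac13(4\epsilon_2-1)\quad(\kappa=1). \tag{6}$$

The pion couples to the axial current. For a pion moving along $z$, with energy $E_\pi=E_2-E_1$ and velocity $\beta=p_\pi/E_\pi$, the amplitude is

$$\mathcal A=\langle2|(\gamma_5-\beta\Sigma_z)\,e^{ip_\pi z}|1\rangle . \tag{7}$$

All the potentials commute with the exponential, so $[H,e^{ip_\pi z}]=p_\pi\alpha_ze^{ip_\pi z}$. This gives the conservation of the vector current,

$$\langle2|(1-\beta\alpha_z)\,e^{ip_\pi z}|1\rangle=0 . \tag{8}$$

We use it to rewrite the amplitude, as is done for photons in Siegert's theorem [10]. Adding $\beta$ times Eq. (8) to Eq. (7), and using $\alpha_z=\Sigma_z\gamma_5$, we get

$$\mathcal A=(1-\beta^2)\langle2|\gamma_5e^{ip_\pi z}|1\rangle+\beta\,\langle2|(1-\Sigma_z)(1+\beta\gamma_5)e^{ip_\pi z}|1\rangle. \tag{9}$$

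The factor $1-\Sigma_z$ annihilates $\Omega_{-1}$, so the large component $F_1$ drops out of the second term.

With $x=p_\pi r$, the angular integrals needed are

$$\langle\Omega_{-\kappa}|e^{ixc}|\Omega_{-1}\rangle=\sqrt k\;i^{\tilde\ell}j_{\tilde\ell}(x),\qquad
\langle\Omega_\kappa|(1-\sigma_z)e^{ixc}|\Omega_1\rangle=2\sqrt k\,(\kappa+1)\,i^{\ell-1}\frac{j_\ell(x)}x .$$

The second follows on integrating by parts and using Legendre's equation, with $\ell(\ell+1)=\kappa(\kappa+1)$. Dropping the overall phase $i^{\tilde\ell+1}$, we obtain for every excited doublet

$$\mathcal A=\sqrt k\int dr\Big\{(1-\beta^2)\,j_{\tilde\ell}\,(G_1F_2-F_1G_2)+\frac{2\beta}x\,G_1\big[\beta\,|\kappa+1|\,j_\ell F_2+(\kappa-1)\,j_{\tilde\ell}\,G_2\big]\Big\}. \tag{10}$$

For the S-wave transition this is

$$h=\int dr\Big\{\Big[(1-\beta^2)j_0+4\beta^2\frac{j_1}x\Big]G_1F_2-(1-\beta^2)\,j_0\,F_1G_2\Big\}. \tag{11}$$

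Define $a=\sqrt{\epsilon_1(1-\epsilon_2)}$ and $b=\sqrt{\epsilon_2(1-\epsilon_1)}$. Since $|j_0|\le1$ and $|j_1/x|\le\frac13$, the Schwarz inequality gives $|h|\le(1+\beta^2/3)\,a+(1-\beta^2)\,b$. By Eq. (6), this is

$$\boxed{\;|h|\le\frac{3+\beta^2}4\sqrt{(1-g)(1-\tilde g)}+\frac{1-\beta^2}4\sqrt{(1+3g)(1+3\tilde g)}\;} \tag{12}$$

For massless pions, using $\tilde g\ge-\frac13$, it becomes

$$h^2\le(1-g)(1-\tilde g)\le\tfrac43(1-g). \tag{13}$$

This is stronger than Eq. (3) whenever $g>\frac13$. The first inequality in Eq. (13) can also be deduced from Weinberg's matrix relation $X^2=1$ [8,3], as a minor of the positive matrix $1-X$. That argument is restricted to massless pions.

For a general doublet, the Schwarz inequality applied to Eq. (10) at $\beta=1$ gives

$$|\mathcal A|^2\le3k\,(1-g)\,\max_x\frac{(\kappa+1)^2j_\ell^2(x)+(\kappa-1)^2j_{\tilde\ell}^2(x)}{x^2}. \tag{14}$$

For $j=\frac32$ the maximum is 0.1368, at $x\simeq1.8$, so that

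$$|\mathcal A|^2\le0.821\,(1-g). \tag{15}$$

For a radially excited $(0^-,1^-)$ doublet with diagonal coupling $g_2$, only $G_1G_2$ survives, and $|\mathcal A|^2\le(1-g)(1-g_2)$. For massive pions, the limit on $|\mathcal A|$ from Eq. (14) is multiplied by $\beta$ and then increased by $(1-\beta^2)\sqrt k\max|j_{\tilde\ell}|$.

The remaining transitions of Ref. [1] can be bounded in the same way.

- In kaon emission the two quark masses differ by $\delta m$, and the right side of Eq. (8) becomes $(\delta m/E_K)\langle2|\gamma^0e^{ip_Kz}|1\rangle$. This raises the limits on $|\mathcal A|$ by at most $\beta\sqrt k\,|\delta m|\max|j_\ell|/E_K$.
- For pion emission between any two doublets at fixed $j_z$, Eq. (8) lets us replace $\gamma_5-\beta\Sigma_z$ by $\pm(1\pm\gamma_5)(1-\beta\alpha_z)$. The matrix $(1\pm\gamma_5)(1-\beta\alpha_z)$ is positive semidefinite, so $|\mathcal A|^2\le(1\mp\beta\langle\Sigma_z\rangle_1)(1\mp\beta\langle\Sigma_z\rangle_2)$.

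We now show that Eq. (12) cannot be lowered at $\beta=0$ or $\beta=1$ in the region

$$g>\tilde g,\qquad g+\tilde g+2g\tilde g>0, \tag{16}$$

which contains the lattice values quoted below. These two conditions are equivalent to $\epsilon_1+\epsilon_2<1$ and $a<3b$.

With $u_i=(F_i,G_i)^T$, the radial equations are

$$u_i'+\frac{\kappa_i}r\sigma_3u_i+iE_i\sigma_2u_i=Nu_i,\qquad N=-M\sigma_1+iV\sigma_2-U\sigma_3 .$$

Conversely, any two smooth functions $u_1$, $u_2$ with $d=F_1G_2-G_1F_2\ne0$ define a real matrix $N(r)$ through these equations. They are eigenstates of a Hamiltonian of the form (4) precisely when $N$ is traceless. For $\kappa_1=-1$ and $\kappa_2=1$ this condition reads

$$d'=\frac2r(F_1G_2+G_1F_2)+E_\pi(F_1F_2+G_1G_2). \tag{17}$$

Let $f=(1+r^2)^{-\nu/2}$, and take

$$F_1=n_1rf,\quad G_1=n_2r^2f,\quad F_2=n_3r^2f,\quad G_2=-n_4rf, \tag{18}$$

with the $n_i>0$ fixed by $\epsilon_1$ and $\epsilon_2$. Since $\int r^4f^2\big/\int r^2f^2=3/(2\nu-5)$, the choice $2\nu-5=3b/a$ gives $n_1n_4=n_2n_3$. Equation (17) is then satisfied with

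$$E_\pi=\frac{2(\nu-3)\,n_1n_4}{n_1n_3-n_2n_4},$$

which is positive in the region (16). At $\beta=0$, Eq. (11) gives $h=a+b$, and Eq. (12) is an equality.

For massless pions we take $\nu=3$ and degenerate levels. We keep the form and norms of $G_1$ and $F_2$, and set

$$F_1=\chi\,rf,\qquad G_2=-n_2n_3\,rf/\chi,$$

where $\chi(r)>0$ is smooth and is constant near $0$ and near $\infty$. Equation (17) holds with $E_\pi=0$ for every such $\chi$. The product of the norms of $F_1$ and $G_2$ equals $a/3$ for constant $\chi$, and it takes every larger value as $\chi$ is varied. We choose it equal to $b$, and rescale $\chi$ to normalize both states. Equation (11) with $x=0$ then gives $h=\frac43a$, again an equality.

These extremal potentials are bounded and do not confine. A confining potential with $U=0$ comes close to the limit, however. For $M=m+V$ and $V=Kr^2/2$, the radial equations reduce to oscillators, with

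$$F_i\propto r^{\ell_i+1}e^{-\omega_ir^2/2},\qquad \omega_i^2=K(E_i+m),\qquad E_i^2-m^2=(2\ell_i+3)\,\omega_i .$$

Here $G_1\propto r^2e^{-\omega_1r^2/2}$ and $\epsilon_i=(E_i-m)/(3E_i+m)$. With $\bar\omega=(\omega_1+\omega_2)/2$, Eq. (11) at $\beta=1$ is a Gaussian integral:

$$\frac{|h|}{\sqrt{(1-g)(1-\tilde g)}}=\Big(\frac{\sqrt{\omega_1\omega_2}}{\bar\omega}\Big)^{5/2}e^{-E_\pi^2/4\bar\omega}. \tag{19}$$

As $K\to0$ this ratio tends to 1 and $\tilde g\to-\frac13$. The constant $\frac43$ in Eq. (13) is therefore the best possible even for confining scalar and vector potentials. For $m=0.258\,(E_1+m)$ one has $g=0.74$, as in Ref. [1], and the ratio is still 0.92.

## III. The chiral quark model on the light front

In the other standard relativistic formulation [6,11], a meson is described by the relative momentum $\vec q$ of its two constituents and by their canonical spins. The masses are the eigenvalues of an operator about which we assume only rotation and parity invariance. It may be nonlocal and spin dependent, and **the heavy quark mass is arbitrary**. The pion is taken to be massless.

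Pion emission is given by the null-plane axial charge [8]. In units of $g_A^q$, this is the light-front helicity $X$ of the light quark, obtained from $\sigma_z$ by a Melosh rotation [12]. The rotation of the heavy quark spin commutes with $X$ and drops out. With $t=q/(m+\sqrt{m^2+q^2})$, $c=\hat q_z$ and $S=1-t\,\sigma_z\,\vec\sigma\cdot\hat q$,

$$X=\frac{S^\dagger\sigma_zS}{1+t^2-2tc}=\frac{(1-t^2)\,\sigma_z-2t(1-tc)\,\vec\sigma\cdot\hat q}{1+t^2-2tc},\qquad X^2=1. \tag{20}$$

A meson $n$ of spin $J$ decays to a pseudoscalar meson with the width [8]

$$\Gamma(n\to0^-\pi)=\frac{3\,(g_A^q)^2\,p_\pi^3}{8\pi F_\pi^2\,(2J+1)}\,|X_n|^2,\qquad X_n=\langle n,J_z=0|X|0^-\rangle. \tag{21}$$

In the heavy quark limit $X_n$ has the normalization of $\mathcal A$ in Eq. (1). Whatever the interaction, the $0^-$ state is a spin singlet times a radial function $\varphi(q)$. We denote averages over $|\varphi|^2$ by $\langle\cdots\rangle$.

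Since $X$ leaves $q$ unchanged, we may expand $X\Omega_{-1}=\sum_\kappa w_\kappa(t)\,\Omega_\kappa$. From Eq. (20),

$$(X-1)\,\Omega_{-1}=-\frac{2t}{\sqrt{4\pi}\,(1+t^2-2tc)}\begin{pmatrix}t(1-c^2)\\(1-tc)\sin\theta\,e^{i\phi}\end{pmatrix}.$$

We project on Eq. (5) and use the identity $\kappa P_\ell-cP_\ell'=-P'_{\tilde\ell}$. With $z=(1+t^2)/2t$, the result is

$$w_\kappa=\delta_{\kappa,-1}-\frac{{\rm sgn}\kappa}{\sqrt k}\,(R_\ell-tR_{\tilde\ell}),\qquad R_\ell=\frac12\int_{-1}^1dc\,\frac{(1-c^2)P'_\ell(c)}{z-c}. \tag{22}$$

Thus $R_0=0$. For $\ell\ge1$, Neumann's integral gives $R_\ell=(1-z^2)Q_\ell'(z)$, where $Q_\ell$ is the Legendre function of the second kind. The function $w_{-1}=1-tR_1$ agrees with the known kernel for $g$ [7].

We next couple the heavy quark spin. Under reflection in the $xz$ plane, both $X$ and the $0^-$ state are odd. Hence $X|0^-\rangle$ is even, and contains only states of natural parity. The two mesons built on a given $\kappa$ have spins $\ell$ and $\tilde\ell$ and parity $(-1)^{\tilde\ell}$, so only $J=\tilde\ell$ occurs. The same reflection shows that the two halves of the singlet contribute with equal weight. The part of $X|0^-\rangle$ with spin $J$ therefore has squared norm $\langle W_J\rangle$, where

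$$W_0=w_1^2,\qquad W_J=w_{-J}^2+w_{J+1}^2\quad(J\ge1). \tag{23}$$

Put $\zeta=\sqrt{z^2-1}=z-t$. For $J\ge1$ the Legendre recurrences give

$$R_{J-1}+\delta_{J1}=zR_J+J\zeta^2Q_J,\qquad R_{J+1}=zR_J-(J+1)\zeta^2Q_J,$$

so that

$$w_{-J}=\frac{\zeta\,(R_J+J\zeta Q_J)}{\sqrt J},\qquad w_{J+1}=-\frac{\zeta\,\big(R_J-(J+1)\zeta Q_J\big)}{\sqrt{J+1}}. \tag{24}$$

The cross terms cancel in Eq. (23), leaving

$$W_0=R_1^2,\qquad W_J=(2J+1)(z^2-1)^2\Big[Q_J^2+\frac{(z^2-1)\,Q_J'^2}{J(J+1)}\Big]. \tag{25}$$

The mass eigenstates of each spin and parity are complete in their own sector. We thus have one sum rule for every spin,

$$\boxed{\;\sum_{n\ {\rm of\ spin}\ J}|X_n|^2=\langle W_J\rangle\;} \tag{26}$$

Adding these gives back the AW sum rule, since $\sum_JW_J=1$.

An average cannot exceed the maximum of the function averaged. Evaluating Eq. (25), we find

$$\boxed{\;\sum_{2^+}|X_n|^2\le0.1004,\qquad\sum_{3^-}|X_n|^2\le0.0325,\qquad\sum_{4^+}|X_n|^2\le0.0146\;} \tag{27}$$

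to the accuracy shown. The maxima lie at $z\simeq1.22$, $1.10$ and $1.055$. Similarly, $1-W_0-W_1$ has the maximum 0.142, at $z\simeq1.13$. Scalar and vector mesons therefore always supply at least 85.8% of the AW sum rule.

These numbers involve neither the quark masses nor the interaction. They are also optimal. One can concentrate $\varphi$ at the maximum of $W_J$, and choose a mass operator that has this $0^-$ state and the spin-$J$ part of $X|0^-\rangle$ as eigenstates. A single meson then approaches the ceiling.

In the heavy quark limit the $1^-$ ground state shares the radial function $\varphi$. Then $1-g=\langle y\rangle$, with $y=tR_1$, while $\sum_nh_n^2=\langle R_1^2\rangle$, the sum running over all $(0^+,1^+)$ doublets. Using $Q_0=2\,{\rm artanh}\,t$,

$$R_1=z-(z^2-1)Q_0=\frac43t-\sum_{n\ge1}\frac{4\,t^{2n+1}}{(2n-1)(2n+1)(2n+3)}. \tag{28}$$

The series shows that $R_1(t)$ is concave, that it increases from 0 to 1 on $0\le t\le1$, and that $R_1\le\frac43t$. The slope

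$$\frac{d(R_1^2)}{dy}=\frac{2}{(dR_1/dt)^{-1}+t/R_1}$$

therefore decreases with $t$. So $R_1^2$ is a concave function of $y$ joining $(0,0)$ to $(1,1)$, and it lies above its chord. Together with Jensen's inequality, this gives

$$\boxed{\;1-g\;\le\;\sum_nh_n^2\;\le\;R_1^2(t_g)\;\le\;\tfrac43(1-g)\;} \tag{29}$$

where $t_g$ solves $t_gR_1(t_g)=1-g$. The upper limit $R_1^2(t_g)$ is approached by a wave function concentrated at $t_g$. The lower limit is approached by one concentrated near $t=0$ and $t=1$. Both are optimal for every $0<g<1$.

## IV. Results and Discussion

Table I compares the limits with the AW bound. The Dirac values of $h$ found in Refs. [1,3] are 81% and 74% of the limit $\sqrt{4(1-g)/3}$. No change of potential at fixed $g$ can increase them by more than about a quarter and a third, respectively. On the light front, the lattice value $g=0.492(29)$ [13] with $g_A^q=1$ confines $(\sum h_n^2)^{1/2}$ to 0.71–0.79. The AW sum rule allows anything from 0 to 0.87.

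The largest gain is for $J\ge2$. With the same $g$, Eq. (3) allows $|X_n|^2$ up to 0.76. The ceilings (27) are lower by factors of about 7, 23 and 50, and they require neither $g$ nor an expansion in $1/m_Q$.

Table II compares the ceilings with measured widths [14]. Strange mesons are included because the spectator mass is arbitrary. For this comparison only, we evaluate Eq. (21) at the massless pion momentum $p_0$ and multiply it by the usual threshold factor $(p_\pi/p_0)^{2J+1}$. With $g_A^q=1$, all five states respect their ceilings within errors, and all reach at least 70% of them.

The same data bound the quark axial coupling. The $D_2^*$ width requires

$$g_A^q\ge0.91\pm0.02$$

for every light-front wave function, or $g_A^q\ge0.85$ if the threshold factor is omitted. Reference [1] found $g_A^q\simeq0.74$, from a $D_2^*$ width about half the present one.

The Dirac formulation points the same way. Reference [15] obtains the physical couplings $\tilde g=-0.122(8)(6)$ and $h=0.84(3)(2)$ in the static limit. The latter is extracted with the pion near threshold, that is, at $\beta\simeq0$. For $g=0.492$, Eq. (12) then allows $h\le0.88$ if $g_A^q=1$, but only $h\le0.59$ if $g_A^q=0.75$. The central values require $g_A^q\ge0.96$ for every potential. The threshold amplitudes of Ref. [16], computed at heavier quark masses, lie near or above the limit for $g_A^q=1$.

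Equation (12) also shows that the threshold value of $h$ cannot be carried over to the physical decay. For a level spacing of 385 MeV [15] one has $\beta^2=0.87$, and the limit for $g_A^q\le1$ falls to 0.77. This gives $\Gamma(B_0^*\to B\pi)\le0.44$ GeV, compared with 0.56 GeV from Eq. (3).

These results hold within the chiral quark model, with a one-body axial current and no pion loops. They are not theorems of QCD. The ceilings (27) and the lower limit in Eq. (29) are established only on the light front, and that lower limit concerns the whole tower of $(0^+,1^+)$ doublets. The limit $h^2\le\frac43(1-g)$ holds in both formulations. We have not shown that Eq. (15), or Eq. (12) at intermediate $\beta$, is optimal.

## Tables

**Table I.** Limits on the amplitudes for massless pions, in units of $g_A^q$. The last row assumes $g_A^q=1$. The light-front range refers to $(\sum_nh_n^2)^{1/2}$.

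| $g$ | Model value of $h$ | AW, Eq. (3) | S-wave, Dirac, $\sqrt{4(1-g)/3}$ | S-wave, light front, Eq. (29) | D-wave, Dirac, Eq. (15) | D-wave, light front, Eq. (27) |
|---|---|---|---|---|---|---|
| 0.74 [1] | 0.48 | 0.67 | 0.59 | 0.51–0.58 | 0.46 | 0.32 |
| 0.607 [3] | 0.536 | 0.79 | 0.72 | 0.63–0.70 | 0.57 | 0.32 |
| 0.49 [13] | – | 0.87 | 0.82 | 0.71–0.79 | 0.65 | 0.32 |

**Table II.** Squared couplings extracted from partial widths, and the ceilings of Eq. (27). For $D_2^*$ and $B_2^*$, the two one-pion modes are assumed to saturate the total width.

| Decay | $J$ | Partial width (MeV) | $(g_A^qX_n)^2$ | Ceiling on $X_n^2$ |
|---|---|---|---|---|
| $B_2^*(5747)\to B\pi$ | 2 | $13.3\pm2.3$ | $0.071\pm0.012$ | 0.1004 |
| $D_2^*(2460)\to D\pi$ | 2 | $28.5\pm1.2$ | $0.083\pm0.004$ | 0.1004 |
| $K_2^*(1430)\to K\pi$ | 2 | $49.9\pm1.6$ | $0.078\pm0.003$ | 0.1004 |
| $K_3^*(1780)\to K\pi$ | 3 | $30\pm4$ | $0.029\pm0.004$ | 0.0325 |
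| $K_4^*(2045)\to K\pi$ | 4 | $20\pm3$ | $0.015\pm0.003$ | 0.0146 |
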